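\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Thick ferromagnetic nano-wires:\\ the vortex wall is not optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the full $3D$ micromagnetic energy of a soft circular wire whose radius $R$, measured in exchange lengths, diverges. We treat a domain wall in an infinite wire, and the ground state of a wire of length proportional to $R^2\sqrt{\ln R}$. In both cases the least energy of axially symmetric magnetizations is asymptotic to $R^2\sqrt{\ln R}$ times the minimum of a local $1D$ problem, which we identify. In both cases we prove that the true minimum is smaller by a fixed fraction. Hence, for large $R$, the vortex (Bloch point) wall is not a minimizer, and no minimizer is invariant under a nontrivial rotation about the axis. Minimizers carry a transverse moment of order one, which oscillates along the wire on the scale of the radius. The cause is a helical instability of the curling state at fixed flux.

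\medskip
\noindent AMS subject classifications: 78A25, 49S05, 49J45, 82D40
\end{abstract}

\section{Introduction}

This paper concerns the $3D$ micromagnetic energy (see W. F. Brown \cite{Br}) of a soft circular wire which is thick in comparison with the exchange length. For thin wires and their junctions, A. Gaudiello and R. Hadiji \cite{GH} reduced this energy to a local one, in which the magnetization is constant on each cross section of a wire. In a thick wire the magnetization curls, and the standard description of a domain wall is the axially symmetric vortex wall, also called the Bloch point wall. We determine the asymptotic energy of this wall and prove that it is not the minimal energy.\smallskip

We write $x=(x_\perp,x_3)$, and likewise $v=(v_\perp,v_3)$ for vectors. The polar coordinates of $x_\perp$ are $(r,\phi)$, and $(e_r,e_\phi,e_3)$ is the cylindrical frame. The unit disc is $\Theta$, the unit sphere is $\Sp$, and a bar denotes the mean over a cross section. We consider two geometries:
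$$\Omega_R=R\Theta\times\R,\qquad\qquad \Omega_R=R\Theta\times\,]0,\ell R^2\sqrt{\ln R}[\quad(\ell>0\hbox{ fixed}).$$
Our aim is to describe, as $R$ diverges, the problem
\begin{equation}\label{pb}
J_R=\min_{M:\Omega_R\to\Sp}\left\{\int_{\Omega_R}|DM|^2dx+\int_{\R^3}|DU_M|^2dx\right\},\qquad \hbox{div}(-DU_M+M)=0\hbox{ in }\R^3,
\end{equation}
where $M$ is extended by zero. In the infinite wire, $M$ is required to tend to $\pm e_3$ as $x_3\to\pm\infty$. In the finite wire, no boundary condition is imposed.

The first term in (\ref{pb}) is the exchange energy. The second is the magnetostatic energy, which penalizes volume and surface charges. There is no anisotropy and no applied field, and the exchange length is the unit of length.

We denote by $J_R^{ax}$ the infimum over axially symmetric $M$, that is, those whose cylindrical components do not depend on $\phi$. We denote by $J_R^0$ the infimum over all $M$ with $\overline M_\perp\equiv0$. This larger class contains every field which is invariant under some nontrivial rotation about the axis. Thus $J_R\le J_R^0\le J_R^{ax}$. Finally, set
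\begin{equation}\label{W}
W(s)=\min\left\{\int_\Theta|Dm|^2dx_\perp:\ m\in H^1(\Theta,\Sp),\ \overline m=se_3\right\},\qquad s\in[-1,1].
\end{equation}
For the infinite wire we prove (see Theorem \ref{T1}) that
$$\limsup_{R\to\infty}\frac{J_R}{R^2\sqrt{\ln R}}\ <\ \lim_{R\to\infty}\frac{J^{ax}_R}{R^2\sqrt{\ln R}}=\lim_{R\to\infty}\frac{J^{0}_R}{R^2\sqrt{\ln R}}=\sqrt{2\pi}\int_{-1}^1\sqrt{W(s)}\,ds .$$
For the finite wire the same holds (see Theorem \ref{T2}), with the last expression replaced by
$$\min\left\{\int_0^\ell\Big(W(s)+\frac\pi2|s'|^2\Big)dy:\ s\in H^1_0(]0,\ell[),\ |s|\le1\right\}.$$
In both cases, every minimizer has a transverse moment $\overline M_\perp$ of order one along a length at least of order $R^2\sqrt{\ln R}$, and this moment varies on the much shorter scale $R$. So, unlike in thin wires, minimizers are not slowly varying along the wire.

The mechanism is as follows. The function $W$ decreases in $|s|$, so a transverse moment lowers the least exchange energy of a cross section. A field without charges satisfies $\overline m_\perp=\frac{d}{dx_3}\overline{x_\perp m_3}$, so it can have such a moment only if it depends on $x_3$. We show that, at small flux, the gain obtained by twisting the vortex into a helix exceeds the cost.

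We do not prove that $J_R/(R^2\sqrt{\ln R})$ converges, or that minimizers are themselves helical. Nor do we estimate the radius at which symmetry is lost.\smallskip

In Section \ref{S2} we solve problem (\ref{W}). In Section \ref{S3} we construct helical fields without charges whose energy is below $W$. This is the main difficulty, and it rests on explicit bounds for the solution of a nonlinear ODE. Section \ref{S4} deals with the infinite wire and Section \ref{S5} with the finite wire.\smallskip

Thin wires have been studied, among others, by G. Carbou and S. Labb\'e \cite{CL}, by V. V. Slastikov and C. Sonnenberg \cite{SS}, by D. Harutyunyan \cite{Ha}, and in \cite{GH}. The closest earlier work is that of K. K\"uhn \cite{Ku}. She proved that walls in thin circular wires are transverse, that $J_R$ is of order $R^2\sqrt{\ln R}$ in thick infinite wires, and that vortex walls attain this order. To our knowledge, this scaling law was the best available result for thick wires. It does not decide the symmetry of minimizers.

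Vortex walls were found numerically by H. Forster et al.\ \cite{Fo} and by R. Hertel \cite{He}. In simulations they overtake transverse walls at a diameter of six to seven exchange lengths; see S. Jamet et al.\ \cite{Ja}, where distortions of walls at larger sizes are also discussed. Vortex tubes with a helicoidal core appear in the simulations of modulated wires by J. A. Fernandez-Roldan et al.\ \cite{FR}. Helical textures are thus already known as a numerical phenomenon.

The curling equation (\ref{ode}) is classical; see A. Aharoni and S. Shtrikman \cite{AS}. The link between vanishing transverse averages and axial symmetry is studied, for maps on surfaces of revolution, by G. Di Fratta, V. V. Slastikov and A. D. Zarnescu \cite{DSZ}. Our perturbation is analogous to the kink mode of a plasma column (see W. A. Newcomb \cite{Ne}), and the helical stream function is borrowed from that field. The $1D$ energies are treated by the argument of L. Modica and S. Mortola \cite{MM}.

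\section{Preliminaries}\label{S2}

Rotating the target shows that $W$ is even and that
\begin{equation}\label{rot}
\int_\Theta|Dm|^2dx_\perp\ge W(|\overline m|)\qquad\forall m\in H^1(\Theta,\Sp).
\end{equation}
Let $h_*=3.3899\ldots$ be the first positive Neumann eigenvalue of $\Theta$, that is, the square of the first zero of the derivative of the Bessel function $J_1$. For $h>0$ consider
\begin{equation}\label{ode}
\theta''+\frac{\theta'}r-\frac{\sin\theta\cos\theta}{r^2}+h\sin\theta=0\ \hbox{ in }]0,1[,\qquad\theta(0)=\theta'(1)=0 .
\end{equation}
With a solution we associate
$$S=\sin\theta,\quad c=\cos\theta,\quad p=\frac{r\theta'}{S},\quad \lambda=(1+p^2)\frac{S^2}{r^2}+hc,\quad s=2\int_0^1rc\,dr,$$
and the \emph{curling state} $m=Se_\phi+ce_3$, whose mean is $se_3$. Direct computations give
\begin{equation}\label{ric}
rp'=(1-p^2)c-hr^2,\qquad rc'=-pS^2,
\end{equation}
\begin{equation}\label{EL}
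-\Delta m=\lambda m-he_3\ \hbox{ in }\Theta,\qquad D_rm=0\ \hbox{ on }\partial\Theta .
\end{equation}
By (\ref{ric}), $((1-p^2)S^2)'=-2hr^2c'$. Integrating,
\begin{equation}\label{poh}
2h\,(s-c(1))=S(1)^2 .
\end{equation}

\begin{Lemma}\label{shoot}
There is a family of solutions $(\theta,h)$ of (\ref{ode}), depending smoothly on $a\in[0,+\infty[$, such that $\theta$ is smooth and odd in $r$, $\theta'(0)=a\sqrt h$, and $0<h\le h_*$. For $a=0$, $\theta\equiv0$. For $a>0$, one has $0<\theta<\pi$ in $]0,1]$, and $p$ decreases strictly from $1$ to $0$. Moreover, $s\to-1$ as $a\to+\infty$.
\end{Lemma}

\begin{proof}
Let $\vartheta_a(\varrho)$ solve the equation with $h=1$, $\vartheta_a(0)=0$ and $\vartheta_a'(0)=a$. The function $\vartheta_a/(a\varrho)$ solves a radial semilinear equation in $\R^4$ with smooth coefficients. Hence it is smooth in $(\varrho,a)$ and even in $\varrho$. For $a=0$ it equals $2J_1(\varrho)/\varrho$.

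Set $P=\varrho\vartheta_a'/\sin\vartheta_a=1-\varrho^2/4+\ldots$ and $F=\varrho P'$. Then
$$F=(1-P^2)\cos\vartheta_a-\varrho^2,\qquad \varrho F'=-2PF\cos\vartheta_a-(1-P^2)P\sin^2\vartheta_a-2\varrho^2 .$$
As long as $0\le P\le1$, we have $\tan(\vartheta_a/2)\le a\varrho/2$, and $F'<0$ at any zero of $F$. Hence $\vartheta_a<\pi$ and $F<0$ there. Moreover $\varrho P'\le1-P^2-\varrho^2$, with equality for $a=0$. By comparison, $P$ has a first zero $\varrho_a\le\sqrt{h_*}$. This zero is simple, so it is smooth in $a$. We take $\theta(r)=\vartheta_a(\varrho_ar)$ and $h=\varrho_a^2$.

As $a\to+\infty$, $\vartheta_a(\varrho/a)\to2\arctan(\varrho/2)$ in $C^1_{loc}$. Thus $a\varrho_a\to+\infty$ and, by monotonicity, $\theta\to\pi$ in $]0,1]$.
\end{proof}

For scalar or vector functions $v$, set $Q(v)=\int_\Theta(|Dv|^2-\lambda|v|^2)dx_\perp$.

\begin{Lemma}\label{pos}
Let $a>0$ be such that $s\ge0$. Then $Q(v)\ge0$ for every $v\in H^1(\Theta)$ with $\overline v=0$. If such a $v$ is radial and $Q(v)=0$, then $v$ is a multiple of $c-s$.
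\end{Lemma}

\begin{proof}
Expand $v$ in Fourier series in $\phi$. By (\ref{EL}), $-\Delta S+S/r^2=\lambda S$ and $S'(1)=0$. So, for a mode $k\ne0$,
$$\int_0^1\Big(f'^2+\frac{k^2}{r^2}f^2-\lambda f^2\Big)r\,dr\ge\int_0^1S^2\big((f/S)'\big)^2r\,dr\ge0 .$$
It remains to treat radial $v$. The functions $p$, $S/r$ and $c$ decrease, hence so does $\lambda$. By (\ref{poh}), $\lambda(1)=h(2s-c(1))>0$.

Set $\chi_u=1_{[0,u]}-u^2$ and $K(u_1,u_2)=\int_0^1\lambda\chi_{u_1}\chi_{u_2}\,2r\,dr$. Since $\lambda$ is positive and decreasing, for $0<u_1\le u_2<1$ we have
$$K(u_1,u_2)\ge\lambda(u_1)u_1^2(1-u_2^2)\big[(1-u_1^2)-(u_2^2-u_1^2)\big]>0 .$$
A radial function with zero mean satisfies $v=-\int_0^1v'(u)\chi_u\,du$. Apply this to $c-s$, and use $\lambda c=-\Delta c+h$:
$$\int_0^1K(u_1,u_2)|c'(u_2)|\,du_2=2u_1|c'(u_1)|-s\int_0^1\lambda\chi_{u_1}2r\,dr\le2u_1|c'(u_1)| .$$
The last inequality holds because $s\ge0$ and $\lambda$ decreases. By the Cauchy--Schwarz inequality,
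$$\int_0^1\lambda v^2\,2r\,dr=\iint Kv'(u_1)v'(u_2)\le\iint Kv'(u_1)^2\frac{|c'(u_2)|}{|c'(u_1)|}\le\int_0^1v'^2\,2r\,dr .$$
Equality forces $v'/c'$ to be constant.
\end{proof}

\begin{Proposition}\label{curl}
There is $a_0>0$ such that $a\mapsto s$ is a decreasing bijection of $[0,a_0]$ onto $[0,1]$, with nonzero derivative in $]0,a_0]$. The corresponding curling state $m^s$ solves (\ref{W}). For $s\in[0,1[$ and every $m\in H^1(\Theta,\Sp)$,
\begin{equation}\label{id}
\int_\Theta|Dm|^2dx_\perp=W(s)-2\pi h\,(\overline m_3-s)+Q(m-m^s).
\end{equation}
Moreover, $W$ is smooth in $[0,1[$, $W'=-2\pi h$ there, and
\begin{equation}\label{Wb}
\pi h_*(1-s^2)\le W(s)\le2\pi h_*(1-|s|)\qquad\forall s\in[-1,1].
\end{equation}
\end{Proposition}

\begin{proof}
Let $a_0$ be the first zero of $a\mapsto s$, and let $0<a\le a_0$. Expand $|Dm|^2$ around the curling state $m^s$, using (\ref{EL}) and $2m^s\cdot(m-m^s)=-|m-m^s|^2$. This gives (\ref{id}) with $\int_\Theta|Dm^s|^2$ in place of $W(s)$. By Lemma \ref{pos}, the two numbers coincide.

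Let a dot denote $d/da$. Differentiating (\ref{EL}) and testing with $\dot m^s$ gives $Q(\dot m^s)=-\pi\dot h\dot s$. Suppose that $\dot s=0$. Then Lemma \ref{pos} shows that $\dot c$ is a multiple of $c-s$, and $\dot c(0)=0$ yields $\dot\theta\equiv0$. Now (\ref{ode}) gives $\dot h=0$, which contradicts $\theta'(0)=a\sqrt h$. Thus $\dot s<0$.

Testing (\ref{EL}) with $\dot m^s$ gives $W'=-2\pi h$, whence the upper bound in (\ref{Wb}). The lower bound is the Poincar\'e--Wirtinger inequality.
\end{proof}

The next lemma provides a Bloch point which reverses the core of $m^0$ at zero flux.

\begin{Lemma}\label{bloch}
There is $\mu^B=\sqrt{1-f^2}\,e_\phi+fe_3\in H^1(\Theta\times]-1,1[,\Sp)$ such that $f=f(r,y)$ is odd in $y$, $\overline{f(\cdot,y)}=0$ for every $y$, and $\mu^B(\cdot,1)=m^0$.
\end{Lemma}

\begin{proof}
Let $\theta$ be the profile of $m^0$. For $0<y\le1$ set $\tilde\theta=\theta(\min\{r/y,1\})$. The mean of $\cos\tilde\theta$ is $k=(1-y^2)c(1)\le0$. Define $f=(\cos\tilde\theta-k)/(1-k)$. Then $f\ge c(1)>-1$, $f(r,0^+)=0$ for $r>0$, and
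$$\sqrt{1-f^2}=\sin(\tilde\theta/2)\sqrt{2(1+f)/(1-k)} .$$
After odd extension of $f$, we have $|D\mu^B|\le C/\max\{r,|y|\}$, which is square integrable.
\end{proof}

\section{Helical states}\label{S3}

\subsection{The setting of the problem}

Fix $\kappa=2/3$. The \emph{screw extension} of $\mu\in H^1(\Theta,\R^3)$ is the field on $\Theta\times\R$ whose cylindrical components at $(r,\phi,x_3)$ are those of $\mu$ at $(r,\phi+\kappa x_3)$. We call $\mu$ \emph{solenoidal} if this field is divergence free and tangent to the boundary. Its exchange energy per unit length is
$$e(\mu)=\int_\Theta\Big(|D\mu|^2+\kappa^2\big(|D_\phi\mu_r|^2+|D_\phi\mu_\phi|^2+|D_\phi\mu_3|^2\big)\Big)dx_\perp .$$
Axially symmetric fields with $\mu_r=0$ are solenoidal, and $e(m^s)=W(s)$.

\subsection{The main result}

\begin{Proposition}\label{helix}
Let $s_1\in]0,1]$. There are solenoidal maps $\mu^s:\Theta\to\Sp$, $s\in[0,1]$, smooth with respect to $(x_\perp,s)\in\overline\Theta\times[0,1[$, such that $\overline{\mu^s_3}=s$ and
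$$e(\mu^s)\le W(s)\qquad\forall s\in[0,1].$$
The inequality is strict on a nonempty open subset of $]0,s_1[$, and $\mu^s=m^s$ for $s$ outside a compact subset of $]0,s_1[$.
\end{Proposition}

\subsection{A negative direction for the second variation}

Given the profile $\theta$ of $m^s$, define
\begin{equation}\label{test}
\eta=1+\tau\theta',\qquad\xi=\frac1r\int_0^r(c-\kappa\varrho S)\eta\,d\varrho,\qquad v=\xi\sin\phi\,e_r+\eta\cos\phi\,(ce_\phi-Se_3),
\end{equation}
where $\tau\in\R$ is to be chosen so that $\xi(1)=0$. Then $v$ is solenoidal and orthogonal to $m^s$. We have
$$v_1+iv_2=\tfrac i2\big[(c\eta+\xi)+(c\eta-\xi)e^{2i\phi}\big],\qquad v_3=-S\eta\cos\phi .$$
Therefore $Q(v)=\pi\cB(\eta,\xi)$, where
$$\cB(\eta,\xi)=\int_0^1\Big(\eta'^2+\xi'^2+\frac2{r^2}(\xi-c\eta)^2-hc\eta^2-\lambda\xi^2\Big)r\,dr .$$
Writing $\|\cdot\|$ for the norm of $L^2(]0,1[,r\,dr)$, we set
$$q=\cB(\eta,\xi)+\kappa^2\big(\|\eta\|^2+\|\xi\|^2\big).$$

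\begin{Lemma}\label{neg}
For $s=0$, the condition $\xi(1)=0$ determines $\tau$ uniquely, and $q\le-0.04$.
\end{Lemma}

\begin{proof}
The proof has four steps. Integrals without limits are taken over $0<r<1$. Let $r_0$ be the zero of $c$, and set
$$\gamma=-c(1),\quad S_1=S(1),\quad w=1-p,\quad t=\tan\frac\theta2,\quad d\nu=-c'dr=\frac{pS^2}{r}dr .$$
Then $t^2=(1-c)/(1+c)$ and $tS=1-c$. Integration against $\nu$ is integration in the variable $c\in]-\gamma,1[$. From $s=0$ and (\ref{poh}),
\begin{equation}\label{s0}
\int rc\,dr=0,\qquad\int r^2d\nu=\gamma,\qquad2h\gamma=S_1^2=1-\gamma^2 .
\end{equation}

\emph{Step 1: the profile.} By (\ref{ric}) and (\ref{s0}),
$$\gamma=\int rp(1-c^2)\,dr,\qquad\int rp\,dr=-\frac12\int r^2p'dr=\frac h8+\frac12\int rp^2c\,dr .$$
Since $\frac12|c|-c^2\le\frac1{14}(1-c^2)$, it follows that $\gamma\le\frac h8+\frac\gamma{14}$, that is, $\gamma^2\le\frac7{111}$. Hence
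\begin{equation}\label{gam}
0<\gamma\le0.252,\qquad S_1\ge0.9677,\qquad1<t(1)\le1.294 .
\end{equation}
Next, set $\omega=w/r^2$ and $F=r\omega'$. Equations (\ref{ric}) give
$$F=h-\omega\big(2+(1+p)c\big),\qquad(r^2S^2F)'=rS^2\omega\,\big[2wc+p(1+p)S^2\big].$$
The last bracket is positive in $]0,r_0]$ and decreasing in $[r_0,1]$. So $r^2S^2F$ first increases from $0$ and then decreases. Since $F(1)=\frac{1+\gamma^2}{2\gamma}-2>0$, we get $F>0$, whence $\omega\le\omega(1)=1$.

The function $\rho=r/t$ satisfies $r\rho'=w\rho$ and $\rho(1)=1/t(1)$. Thus $\rho(0)\ge e^{-1/2}/t(1)$, and
\begin{equation}\label{rho}
0\le w\le r^2,\qquad\rho\hbox{ is increasing},\qquad\rho_0:=0.468\le\rho\le1 .
\end{equation}
In particular, $r_0=\rho(r_0)\ge\rho_0$ and $rS\le1-c$.

\smallskip
\emph{Step 2: moments.} Let $T=\int t^2d\nu=2\ln\frac2{1-\gamma}-1-\gamma$. The mean of $\rho^2$ with respect to $t^2d\nu$ is $\gamma/T$. In the range (\ref{gam}), this quantity increases with $\gamma$ and is at most $0.353$. We apply Chebyshev's integral inequality for oppositely monotone functions, together with Jensen's inequality if $k=1$. This gives, for $k\in\{1,2\}$,
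\begin{equation}\label{cheb}
\int r^kG(c)\,d\nu\le C_k\int_{-\gamma}^1t^kG(c)\,dc,\qquad C_1=0.595,\quad C_2=0.353,
\end{equation}
whenever $t^{k-2}G$ is nondecreasing in $c$ and the last integral is nonnegative.

(a) One has $\int rc_+^n\,dr=\frac n2\int_{c>0}r^2c^{n-1}d\nu$. For $n=1,2,3$, the integrals $\int_0^1t^2c^{n-1}dc$ equal $2\ln2-1$, $\frac32-2\ln2$ and $2\ln2-\frac43$. Hence
\begin{equation}\label{ma}
\int rc_-\,dr=\int rc_+\,dr\le0.0682,\qquad\int rc_+^2\,dr\le0.0402,\qquad\int rc_+^3\,dr\le0.0281 .
\end{equation}

(b) Let $I_k=\int r^kS\,dr$ and $N=\int r^2c\,\theta'dr$. Integrating by parts, and using $(r-r_0)c\le0$, we get $2I_1=S_1-N$ and $3I_2\ge S_1-r_0N$. By (\ref{cheb}) with $G=c/S$,
$$N\le N_*:=0.353\,\big(2\theta(1)-S_1-2t(1)\big).$$
In the range (\ref{gam}), $N_*>0$ and $S_1-N_*$ decreases with $\gamma$. At $\gamma=0.252$, $S_1-N_*$ exceeds $0.933$. On the other hand,
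$$\tfrac12-I_1\ge\int_0^{r_0}r(1-S)\,dr=\tfrac12\int_0^{r_0}r^2c\,\theta'dr\ge\tfrac12\rho_0^2(\pi-3).$$
Therefore
\begin{equation}\label{mb}
0.466\le I_1\le0.485,\qquad I_2\ge0.311 .
\end{equation}

(c) Let $B=\int r\,d\nu$ and $A_1=\int rS\,d\nu$. Use (\ref{cheb}) with $k=1$, first for $G=1/S$ and then for $G=(1-S)1_{c>0}$. Where $c<0$, use $1-S\le c^2/(1+S_1)$. We obtain
\begin{equation}\label{mc}
\int r\theta'dr\le0.595\ln\frac2{1-\gamma}\le0.586,\qquad
B-A_1\le0.595\,\frac{\pi-3}2+\frac{\gamma^3}{3(1+S_1)}\le0.045 .
\end{equation}

(d) Let $A_2=\int rc'^2dr$. Test $-\Delta c=\lambda c-h$ with $c$, and use $1+p^2=2p+w^2$:
$$A_2=\frac23(1+\gamma^3)+\int\frac{w^2S^2c^2}rdr+h\int rc^3dr .$$
By (\ref{rho}), the middle integrand is at most $rc^2(1-c)^2\le\frac4{27}rc$ where $c>0$. It is at most $\gamma r|c|$ where $c<0$. So (\ref{ma}) gives
\begin{equation}\label{md}
A_2\le0.705+0.0281\,h .
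\end{equation}

(e) Let $I_0=\int c\,dr=B-\gamma$. From $B^2\le\gamma(1+\gamma)$ we get $I_0\le0.31$. Since $\rho_0t\le r$ and $r+\rho_0t\le1.606$, we have
$$r\ge\frac{r^2}{1.606}+\Big(\rho_0t-\frac{\rho_0^2t^2}{1.606}\Big).$$
The integral of the last parenthesis over $0<c<1$ exceeds $0.2144$, because $\int_0^1t\,dc=\frac\pi2-1$ and $\int_0^1t^2dc=2\ln2-1$. For $-\gamma<c<0$, the parenthesis exceeds $0.3316$. Integrating against $\nu$, we find $I_0\ge0.2144-0.046\gamma\ge0.202$.

The condition $\xi(1)=0$ reads $I_0+\tau S_1=\kappa(I_1+\tau B)$. Hence
$$\tau=\frac{\kappa I_1-I_0}{S_1-\kappa(I_0+\gamma)} .$$
The denominator is positive and the quotient decreases in $I_0$. Setting $\beta=1-\kappa\tau$, we conclude that
\begin{equation}\label{tau}
0\le\tau\le0.183,\qquad0<\beta\le1,\qquad\beta B=\kappa I_1+\gamma-\tau S_1 .
\end{equation}

\emph{Step 3: a formula for $\cB$.} Let $\langle\cdot,\cdot\rangle$ be the bilinear form associated with $\cB$. Set $X=(1,c)$ and $Y=(\theta',S/r)$. These pairs correspond to a rotation of the target and to a translation of the domain. Integrate by parts, using (\ref{EL}) and the derivative of (\ref{ode}). For every Lipschitz pair $Z=(\tilde\eta,\tilde\xi)$ with $\tilde\eta(0)=\tilde\xi(0)$, this gives
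$$\langle X,Z\rangle=-h\int(c\tilde\eta+\tilde\xi)r\,dr,\qquad\langle Y,Z\rangle=\theta''(1)\tilde\eta(1)-S_1\tilde\xi(1).$$
Write $(\eta,\xi)=X+\tau Y+(0,\delta)$. By (\ref{test}),
$$(r\delta)'=rS(\beta\theta'-\kappa),\qquad\delta(0)=0,\qquad\delta(1)=\delta_1:=\gamma-\tau S_1 .$$
Set
$$V=\int\frac{((r\delta)')^2}rdr,\qquad H=\frac1{r^2}-\lambda=\frac{c^2-p^2S^2}{r^2}-hc .$$
Then $\cB(X)=0$, $\cB(Y)=-S_1^2$, $\langle Y,(0,\delta)\rangle=-S_1\delta_1$ and $\cB(0,\delta)=V-\delta_1^2+\int H\delta^2r\,dr$. Moreover, $\int r\xi\,dr=-\int r(r\xi)'dr$, so that
$$\langle X,(\eta,\xi)\rangle=-h\kappa\int r^2S\eta\,dr=-h\kappa(I_2+\tau\gamma).$$
Collecting the terms and using (\ref{s0}),
\begin{equation}\label{Bf}
\cB(\eta,\xi)=-\gamma^2-2h\kappa I_2-\kappa\tau S_1^2+V+\int H\delta^2r\,dr .
\end{equation}

\emph{Step 4: conclusion.} We have $V=\kappa^2\int rS^2dr-2\kappa\beta A_1+\beta^2A_2$ and $\int rS^2dr\le I_1$. By (\ref{mb})--(\ref{tau}),
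\begin{equation}\label{V}
\begin{aligned}
V&\le-\tfrac49I_1-\tfrac43\gamma+\tfrac43\tau+0.06\beta+\beta^2A_2\\
&\le0.558+0.354\tau+0.314\tau^2-\tfrac43\gamma+0.0281h .
\end{aligned}
\end{equation}

We now estimate the last term of (\ref{Bf}). For $\varrho<r<r_0$, the monotonicity of $\rho$ gives $\varrho/r\le\sqrt{(1-c(\varrho))/(1-c(r))}$. Hence $\int_0^r\varrho\,d\nu\le\frac23r(1-c)$. Also $\kappa\int_0^r\varrho S\,d\varrho\le\frac13r(1-c)$. Since $r\delta=\beta\int_0^r\varrho\,d\nu-\kappa\int_0^r\varrho S\,d\varrho$, it follows that $|\delta|\le\frac23(1-c)$ in $]0,r_0[$. In the same interval, $p\ge1-t^2=2c/(1+c)$. Therefore
$$\int_0^{r_0}H\delta^2r\,dr\le\frac49\int_0^1\Big(\frac{c^2}p-pS^2\Big)_+\frac{1-c}{1+c}\,dc\le\frac19\int_{3/5}^1(5c-3)(1-c)\,dc\le0.006 .$$
In $]r_0,1[$ we use $\delta^2\le V/2$, which follows from the Cauchy--Schwarz inequality, together with
$$\int_{r_0}^1H_+r\,dr\le\gamma^2\ln\frac1{\rho_0}+\frac{1-\rho_0^2}4\le\frac14 .$$
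Thus
\begin{equation}\label{H}
\int H\delta^2r\,dr\le0.006+\tfrac18V .
\end{equation}

It remains to bound the two norms in $q$. By (\ref{mc}) and $\int r\theta'^2dr=\int p\,d\nu\le1+\gamma$,
$$\|\eta\|^2\le\tfrac12+1.172\tau+1.252\tau^2 .$$
Split $\xi=(c+\gamma r)+\tau(S/r-S_1r)+(\delta-\delta_1r)$. Since $\int r^2c\,dr\le0$, (\ref{ma}) gives
$$\|c+\gamma r\|^2\le0.0402+0.0682\gamma+\gamma^2/4\le0.271^2 .$$
Since $\int S^2/r\,dr=\int(p+w)S^2/r\,dr\le1+\gamma+I_1$,
$$\|S/r-S_1r\|^2\le1+\gamma-(2S_1-1)I_1+\tfrac14\le1.04^2 .$$
The function $f=\delta-\delta_1r$ vanishes at $r=1$, and $\int(f'^2+f^2/r^2)r\,dr=V-2\delta_1^2$. The square of the first positive zero of $J_1$ exceeds $14.6$, so $\|f\|^2\le V/14.6$. Hence $\|\xi\|^2\le\frac43(0.271+1.04\tau)^2+\frac4{14.6}V$, and
\begin{equation}\label{kin}
\kappa^2\big(\|\eta\|^2+\|\xi\|^2\big)\le0.266+0.855\tau+1.2\tau^2+\tfrac18V .
\end{equation}
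Combining (\ref{Bf})--(\ref{kin}) with $I_2\ge0.311$ and $\kappa S_1^2\ge0.624$, we arrive at
$$q\le\big(0.97+0.674\tau+1.6\tau^2\big)-\Big(\gamma^2+\frac53\gamma+0.379\,\frac{1-\gamma^2}{2\gamma}\Big).$$
By (\ref{tau}), the first parenthesis is at most $1.147$. The second decreases in $]0,0.252]$ and exceeds $1.187$ at $\gamma=0.252$.
\end{proof}

\subsection{Proof of Proposition \ref{helix}}

\begin{proof}
By continuity, for small $s\ge0$ the coefficient $\tau$ is a smooth function of $s$ and $q\le-0.03$. We must turn $v$ into a deformation which satisfies both constraints exactly.

To smooth functions $\psi,g$ on $\overline\Theta$, with $\psi$ constant on $\partial\Theta$, associate the smooth field
$$\mu_r=-\frac{\psi_\phi}r,\qquad\mu_\phi=\frac{\psi_r-\kappa rg}{1+\kappa^2r^2},\qquad\mu_3=\frac{g+\kappa r\psi_r}{1+\kappa^2r^2},$$
where subscripts on $\psi$ denote derivatives. This field is solenoidal, because $D_r(r\mu_r)+D_\phi(\mu_\phi+\kappa r\mu_3)=0$. It has unit length if and only if
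\begin{equation}\label{HJ}
g^2=\mathcal N(\psi):=1+\kappa^2r^2-|D\psi|^2-\kappa^2\psi_\phi^2 .
\end{equation}
The fields $m^s$ and $v$ correspond, respectively, to
$$\psi_0=\int_0^r(S+\kappa\varrho c)\,d\varrho,\quad g_0=c-\kappa rS,\qquad\hbox{and}\qquad\psi_1=r\xi\cos\phi,\quad g_1=-\psi_0'\eta\cos\phi .$$
The pair $(\psi_1,g_1)$ solves the linearization $g_0g_1+\psi_0'D_r\psi_1=0$ of (\ref{HJ}).

Since $(rS)'=S(1+pc)>0$, the function $g_0$ is strictly decreasing. For $s=0$ it has a single zero $r_*\in]0,1[$, and $\psi_0'(r_*)>0$. Fix $d>0$ so small that $\psi_0'>0$ on the annulus $\{|r-r_*|\le3d\}\subset\Theta\setminus\{0\}$. For small $s$ this remains true, and the zero of $g_0$ lies within $d/4$ of $r_*$.

For small $\alpha\in\R$, solve in $\{|r-r_*|\le2d\}$ the noncharacteristic Cauchy problem
$$\mathcal N(\tilde\psi)=(g_0+\alpha g_1)^2,\qquad\tilde\psi_r>0,\qquad\tilde\psi=\psi_0+\alpha\psi_1\ \hbox{ on }\{r=r_*\}.$$
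For $\alpha=0$, the solution is $\psi_0$ and the characteristics are radial. The method of characteristics therefore gives a solution on the whole annulus, smooth in $(x_\perp,s,\alpha)$. The linearized equation shows that $\tilde\psi=\psi_0+\alpha\psi_1+O(\alpha^2)$.

Let $\zeta(r)$ be a cut-off function supported in $|r-r_*|<2d$ and equal to $1$ for $|r-r_*|\le d$. Set
$$\psi=\psi_0+\alpha\psi_1+\zeta\,(\tilde\psi-\psi_0-\alpha\psi_1),\qquad
g=\begin{cases}g_0+\alpha g_1&\hbox{if }|r-r_*|\le d,\\ \hbox{sgn}(g_0)\sqrt{\mathcal N(\psi)}&\hbox{if }|r-r_*|\ge d/2 .\end{cases}$$
For small $\alpha$, the two definitions of $g$ agree on the overlap. We obtain solenoidal maps $\mu^{s,\alpha}=m^s+\alpha v+O(\alpha^2)$ with values in $\Sp$, smooth in all variables.

Since $\overline v_3=0$, the mean $\sigma$ of $\mu^{s,\alpha}_3$ is $s+O(\alpha^2)$. By (\ref{id}) and $W'=-2\pi h$,
$$e(\mu^{s,\alpha})=W(s)-2\pi h(\sigma-s)+\pi q\alpha^2+O(\alpha^3)=W(\sigma)+\pi q\alpha^2+O(\alpha^3).$$
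Finally, take $\alpha=\eps\chi(s)$, where $\chi\in C_0^\infty(]0,s_1[)$ is nontrivial and supported near $0$. Outside the support of $\chi$, keep the maps $m^s$. For small $\eps$, $s\mapsto\sigma$ is a diffeomorphism of $[0,1]$. Reparametrizing by $\sigma$ gives the required family.
\end{proof}

\section{Infinite wire}\label{S4}

\subsection{The setting of the problem}

Let $\Omega_R=R\Theta\times\R$. A map $M:\Omega_R\to\Sp$ is admissible if $M-\tanh(x_3)e_3\in H^1(\Omega_R,\R^3)$. For such maps there is a potential $U_M$ with $DU_M\in L^2(\R^3,\R^3)$, unique up to a constant. For every $R>0$, the energy in (\ref{pb}) attains its minimum in this class (see \cite{Ku} and \cite[Theorem 2.1]{Ha}).

\subsection{The rescaled problem}

In order to cover Section \ref{S5} as well, let $\Lambda$ be either $\R$ or $]0,\ell[$. Set $L=R\sqrt{\ln R}$ and $m(x)=M(Rx)$, and let $u_m$ be the potential of $m$. The energy divided by $R^2\sqrt{\ln R}$ becomes
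$$E_R(m)=\frac1L\int_{\Theta\times L\Lambda}|Dm|^2dx+\Sigma_R(m),\qquad\Sigma_R(m)=\frac{R^2}L\int_{\R^3}|Du_m|^2dx .$$
We write $z$ for the rescaled axial variable, and $y=z/L\in\Lambda$.

\subsection{The main result}

For a continuous function $\Phi\ge0$ on $[-1,1]$ with $\Phi(\pm1)=0$, set
$$\cI(\Phi)=\sqrt{2\pi}\int_{-1}^1\sqrt{\Phi(s)}\,ds .$$
Moreover, set
$$W_-(s)=\min_{|s|\le\sigma\le1}\big\{W(\sigma)+4\pi(\sigma^2-s^2)\big\}.$$
By Proposition \ref{curl}, $W_-(s)\ge\pi h_*(1-s^2)$, and $W_-(s)=W(s)$ for $|s|\ge h_*/4$. In particular, (\ref{Wb}) gives $12.8<\cI(W_-)\le\cI(W)<15.5$.

\begin{Theorem}\label{T1}
For the infinite wire,
\begin{equation}\label{r1}
\lim_{R\to\infty}\frac{J_R^{ax}}{R^2\sqrt{\ln R}}=\lim_{R\to\infty}\frac{J_R^0}{R^2\sqrt{\ln R}}=\cI(W),
\end{equation}
whereas
\begin{equation}\label{r2}
\cI(W_-)\le\liminf_{R\to\infty}\frac{J_R}{R^2\sqrt{\ln R}}\le\limsup_{R\to\infty}\frac{J_R}{R^2\sqrt{\ln R}}<\cI(W).
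\end{equation}
Moreover, there are $C,R_0>1$ such that, for $R\ge R_0$, every minimizer $M$ of (\ref{pb}) satisfies
\begin{equation}\label{r3}
\Big|\Big\{x_3:|\overline M_\perp|\ge\frac1C\Big\}\Big|\ge\frac{R^2\sqrt{\ln R}}C,\qquad
\frac1{CR^2}\le\frac{\int\big|\frac d{dx_3}\overline M_\perp\big|^2dx_3}{\int|\overline M_\perp|^2dx_3}\le\frac C{R^2}.
\end{equation}
In particular, $M$ is not invariant under any nontrivial rotation about the axis.
\end{Theorem}

\subsection{Asymptotic estimates for the magnetostatic energy}

In this subsection, $\Lambda=\R$ or $\Lambda=]0,\ell[$.

\begin{Proposition}\label{low}
Let $m_R$ be admissible, with $E_R(m_R)\le C$. Set $s_R(y)=\overline{m_{R,3}}(Ly)$, extended by zero outside $\Lambda$, and $b_R(z)=\overline{m_{R,\perp}}(z)$. Then there are $\sigma_R\in H^1_{loc}(\R)$ such that, as $R$ diverges,
\begin{equation}\label{l1}
\|s_R-\sigma_R\|_{L^2(\R)}\to0,\qquad\frac\pi2\int_\R|\sigma_R'|^2dy\le\Sigma_R(m_R)+o(1).
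\end{equation}
Moreover, with norms taken in $L^2(L\Lambda)$,
\begin{equation}\label{l2}
4\pi\|b_R\|^2\le\int_{\Theta\times L\Lambda}|D_zm_R|^2dx+o(L),\qquad\|b_R\|^2\le C\sqrt L\,\|b_R'\|+o(L).
\end{equation}
\end{Proposition}

\begin{proof}
We drop the index $R$. The equation for $u_m$ gives, for every compactly supported Lipschitz function $\varphi$,
\begin{equation}\label{dual}
\Big(\int m\cdot D\varphi\,dx\Big)^2\le\frac L{R^2}\,\Sigma\int_{\R^3}|D\varphi|^2dx .
\end{equation}
Let $\varrho=R/\ln R$ and $\zeta=\min\{1,\ln_+(\varrho/r)/\ln\varrho\}$. Then $\int_{\R^2}|D\zeta|^2=2\pi/\ln\varrho$ and $\int_{\R^2}\zeta^2\le\pi\varrho^2$. Choosing $\varphi=X(z/L)\zeta$ with $X\in C_0^\infty(\R)$, we get
$$\Big(\int_\R sX'dy\Big)^2\le\frac2\pi\,\frac{\ln R}{\ln\varrho}\,\Sigma\int_\R\Big(X^2+\frac{X'^2}{\ln^2R}\Big)dy .$$
By the Riesz representation theorem, $s'=f+g'/\ln R$ for some $f,g$ with $\int_\R(f^2+g^2)\,dy\le\frac2\pi\Sigma+o(1)$. The function $\sigma=s-g/\ln R$ satisfies (\ref{l1}).

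Now set $j(z)=\overline{x_\perp m_3}$. The functions $x_1,x_2$ are orthogonal in $L^2(\Theta)$, and each has zero mean and squared norm $\pi/4$. By the Bessel and Poincar\'e--Wirtinger inequalities,
$$4\pi\|j'\|^2\le\int|D_zm|^2dx,\qquad\|j\|+\|j'\|+\|b'\|\le C\sqrt L .$$
Use (\ref{dual}) with $\varphi=(\chi(z)\cdot x_\perp)\zeta_0(r)$, where $\zeta_0$ is a fixed cut-off function equal to $1$ on $\Theta$. By density,
$$\Big|\int(b\cdot\chi+j\cdot\chi')\,dz\Big|\le C\,\frac{\sqrt L}R\,\|\chi\|_{H^1}\qquad\forall\chi\in H^1_0(L\Lambda,\R^2).$$
Take $\chi=b$ if $\Lambda=\R$, and $\chi=\min\{1,z,\ell L-z\}\,b$ otherwise. Integrating $j\cdot\chi'$ by parts gives
$$\|b\|^2\le\big(\|j'\|+o(\sqrt L)\big)\|b\|+o(L).$$
This proves the first estimate in (\ref{l2}), and in particular $\|b\|\le C\sqrt L$. Without integrating by parts, the same choice gives $\|b\|^2\le\|j\|(\|b'\|+C)+o(L)$, which is the second estimate.
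\end{proof}

\begin{Proposition}\label{up}
Let $\mu:\Theta\times\Lambda\to\Sp$ satisfy $D\mu\in L^2$, and let $\mu(\cdot,y)$ be solenoidal for a.e.\ $y$. If $\Lambda=\R$, assume that $\mu=\pm e_3$ for large $\pm y$. If $\Lambda=]0,\ell[$, assume that $\mu_3=0$ for $y=0$ and $y=\ell$. Set $s(y)=\overline{\mu_3(\cdot,y)}$, and let $m_R$ be the field whose cylindrical components at $(r,\phi,z)$ are those of $\mu$ at $(r,\phi+\kappa z,z/L)$. Then
$$\limsup_{R\to\infty}E_R(m_R)\le\int_\Lambda\Big(e(\mu(\cdot,y))+\frac\pi2|s'|^2\Big)dy .$$
\end{Proposition}

\begin{proof}
One has $\int|Dm_R|^2dx=L\int_\Lambda e(\mu(\cdot,y))\,dy+O(1)$. There are no surface charges, and
$$\hbox{div}\,m_R=L^{-1}(D_y\mu_3)(r,\phi+\kappa z,z/L)=L^{-1}s'(z/L)1_\Theta+g_R .$$
Here $g_R$ has zero mean on each cross section, and $\|g_R\|^2_{L^2}\le C/L$. The norm $\|Du_{m_R}\|_{L^2}$ is the $\dot H^{-1}(\R^3)$ norm of this charge. By the Poincar\'e--Wirtinger inequality on $\Theta$, $\|g_R\|^2_{\dot H^{-1}}\le C/L$.

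For the first term we use the unitary Fourier transform. Since $|\widehat{1_\Theta}|\le\frac12$,
$$\int_{\R^2}\frac{|\widehat{1_\Theta}(k_\perp)|^2}{|k_\perp|^2+k^2}\,dk_\perp\le\frac\pi2\ln_+\frac1{|k|}+C .$$
Since $s'\in L^1\cap L^2$, the squared $\dot H^{-1}$ norm of the first term is at most
$$\int_\R|\widehat{s'}(Lk)|^2\Big(\frac\pi2\ln_+\frac1{|k|}+C\Big)dk\le\frac1L\Big(\frac\pi2\ln L\int_\Lambda|s'|^2dy+C\Big).$$
The conclusion follows from $R^2L^{-2}\ln L\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
\emph{Upper bounds.} Concatenate three curves of solenoidal maps:
\begin{itemize}
\item the states $m^s$ with their third component reversed, for $s$ going from $1$ to $0$;
\item the maps $\mu^B(\cdot,y)$ of Lemma \ref{bloch};
\item the maps $\mu^s$ of Proposition \ref{helix}, for $s$ going from $0$ to $1$.
\end{itemize}
Near the two ends, use the parameter $a$ of Lemma \ref{shoot}. We obtain $\mu\in H^1(\Theta\times]0,1[,\Sp)$ joining $-e_3$ to $e_3$. Its flux $s(u)$, $u\in]0,1[$, is Lipschitz and nondecreasing, and $e=e(\mu(\cdot,u))$ is integrable.

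For $\eps>0$, make the bi-Lipschitz change of variable
$$dy=\Big(\eps+\sqrt{\frac\pi2}\,\frac{s'(u)}{\sqrt{e+\eps}}\Big)du ,$$
and extend $\mu$ by $\pm e_3$. Proposition \ref{up} gives
$$\limsup_{R\to\infty}\frac{J_R}{R^2\sqrt{\ln R}}\le\eps\int_0^1e\,du+\sqrt{2\pi}\int_0^1\sqrt{e+\eps}\;s'\,du .$$
As $\eps\to0$, the right-hand side tends to
$$\sqrt{2\pi}\int_0^1\Big(\sqrt{W(s)}+\sqrt{e(\mu^s)}\Big)ds<\cI(W).$$
This is the last inequality in (\ref{r2}). If $m^s$ is used in place of $\mu^s$, the test fields are axially symmetric, and we obtain the upper bound in (\ref{r1}).

\smallskip
\emph{Lower bounds.} Let $m_R$ be as in Proposition \ref{low}. We claim that, for every continuous $\Phi\ge0$ with $\Phi(\pm1)=0$,
\begin{equation}\label{MM}
\liminf_{R\to\infty}\Big(\int_\Lambda\Phi(s_R)\,dy+\Sigma_R(m_R)\Big)\ge\cI(\Phi).
\end{equation}
Extend $\Phi$ by zero. By uniform continuity, for every $\eps>0$,
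$$\Phi(s_R)\ge(\Phi(\sigma_R)-\eps)_+-C_\eps|s_R-\sigma_R|^2 .$$
Moreover, $\sigma_R(\pm\infty)=\pm1$, because $\sigma_R-\hbox{sgn}$ and $\sigma_R'$ belong to $L^2(\R)$. By (\ref{l1}) and the inequality $A+\frac\pi2|\sigma'|^2\ge\sqrt{2\pi A}\,|\sigma'|$, the left-hand side of (\ref{MM}) is at least $\cI((\Phi-\eps)_+)$. Letting $\eps\to0$ proves the claim.

By (\ref{rot}),
\begin{equation}\label{sl}
E_R(m_R)\ge\int_\Lambda W\Big(\sqrt{s_R^2+|b_R(Ly)|^2}\Big)dy+\frac1L\int|D_zm_R|^2dx+\Sigma_R(m_R).
\end{equation}
If $b_R\equiv0$, then (\ref{MM}) with $\Phi=W$ completes the proof of (\ref{r1}). In general, (\ref{l2}) and (\ref{sl}) give
$$E_R(m_R)\ge\int_\Lambda W_-(s_R)\,dy+\Sigma_R(m_R)-o(1).$$
So (\ref{MM}) with $\Phi=W_-$ completes the proof of (\ref{r2}).

\smallskip
\emph{Structure of minimizers.} By (\ref{r2}), we can fix $\eps>0$ such that $\cI((W-\eps)_+)>\limsup_R\min E_R$. Since $W$ is $2\pi h_*$-Lipschitz and bounded by $W(0)$,
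$$W\big(\sqrt{s^2+|b|^2}\big)\ge(W(s)-\eps)_+-W(0)\,1_{\{2\pi h_*|b|>\eps\}} .$$
Let $m_R$ be any family of minimizers. Then (\ref{MM}) and (\ref{sl}) yield
$$\liminf_{R\to\infty}\frac1L\,\big|\{z:2\pi h_*|b_R(z)|>\eps\}\big|>0 .$$
Hence $\|b_R\|^2\ge L/C$ and, by (\ref{l2}), $\|b_R'\|^2\ge L/C$. Both quantities are also bounded by $CL$. Since the family of minimizers is arbitrary, the constants can be chosen uniformly. Returning to the original variables gives (\ref{r3}).

Finally, a field which is invariant under a nontrivial rotation about the axis has $\overline M_\perp\equiv0$, and this is excluded by (\ref{r3}).
\end{proof}

\section{Finite wire}\label{S5}

Now let $\Omega_R=R\Theta\times]0,\ell R^2\sqrt{\ln R}[$. Every map in $H^1(\Omega_R,\Sp)$ is admissible, and minimizers exist by the direct method. The rescaled energy is $E_R$, with $\Lambda=]0,\ell[$.

\subsection{The main result}

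For a continuous function $\Phi\ge0$ on $[-1,1]$, set
$$\cI_\ell(\Phi)=\min\left\{\int_0^\ell\Big(\Phi(s)+\frac\pi2|s'|^2\Big)dy:\ s\in H^1_0(]0,\ell[),\ |s|\le1\right\}.$$

\begin{Theorem}\label{T2}
For every $\ell>0$, statements (\ref{r1}), (\ref{r2}) and (\ref{r3}) hold for the finite wire, with $\cI_\ell$ in place of $\cI$ and with $C,R_0$ depending on $\ell$. In particular, for large $R$, no ground state is invariant under a nontrivial rotation about the axis.
\end{Theorem}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
Let $s_*$ attain $\cI_\ell(W)$. Since $W$ is even, we may assume that $s_*\ge0$. Since $W'(0^+)<0$, the profile $\eps\sin(\pi y/\ell)$ has less energy than the zero profile for small $\eps>0$. So $s_1=\max s_*>0$.

Apply Proposition \ref{helix} with this $s_1$. The continuous function $s_*$ takes every value in $[0,s_1]$. Therefore
\begin{equation}\label{gain}
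\int_0^\ell\Big(e(\mu^{s_*(y)})+\frac\pi2|s_*'|^2\Big)dy<\cI_\ell(W).
\end{equation}
Approximate $s_*$ in $H^1$ by Lipschitz profiles $s$ with values in $[0,1[$ which vanish on $[0,\eps]\cup[\ell-\eps,\ell]$, with $\eps\to0$. Define
$$\mu(\cdot,y)=\begin{cases}\mu^B(\cdot,y/\eps)&\hbox{if }0<y<\eps,\\ \mu^{s(y)}&\hbox{if }\eps\le y\le\ell-\eps,\\ \mu^B(\cdot,(\ell-y)/\eps)&\hbox{if }\ell-\eps<y<\ell .\end{cases}$$
Then $\mu_3=0$ on both ends of the wire, and the two end pieces contribute $O(\eps)$ to $\int e\,dy$. Since $s\mapsto e(\mu^s)$ is continuous on $[0,1]$, Proposition \ref{up} and (\ref{gain}) give the strict upper bound in (\ref{r2}). Using $m^s$ in place of $\mu^s$ gives the upper bound in (\ref{r1}).

For the lower bounds, let $m_R$ be as in Proposition \ref{low}. The functions $\sigma_R$ are now bounded in $H^1(\R)$. Along a subsequence, they converge weakly in $H^1(\R)$, and locally uniformly, to some $s$. By (\ref{l1}), $s_R\to s$ in $L^2(]0,\ell[)$, $|s|\le1$, and $s$ vanishes outside $]0,\ell[$. Lower semicontinuity gives (\ref{MM}) with $\cI_\ell$ in place of $\cI$.

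Moreover, $\cI_\ell((W-\eps)_+)\ge\cI_\ell(W)-\ell\eps$. The part of the proof of Theorem \ref{T1} which starts at (\ref{sl}) now applies without change.
\end{proof}

\end{document}
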